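# The Liu–Yau mass in Minkowski space, without maximal hypersurfaces or the positive mass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Shi and Tam proved that a surface bounding a compact spacelike hypersurface in ℝ^{3,1} has strictly positive Liu–Yau mass, unless it lies in a hyperplane. We give a short proof by estimating one Dirac eigenvalue of the surface from below and from above. The proof uses no maximal hypersurface, no Jang equation, no asymptotically flat manifold, and neither the Shi–Tam theorem nor the positive mass theorem.

## 1. Introduction

Let Σ be a smooth, closed, connected, spacelike surface in ℝ^{3,1} with Gauss curvature K > 0 and spacelike mean curvature vector $\vec H$. Its Liu–Yau mass is
$$\mathfrak m_{\rm LY}(\Sigma)=\frac1{8\pi}\int_\Sigma\big(H_0-|\vec H|\big),$$
where H₀ is the mean curvature of the convex isometric embedding of Σ in ℝ³. This embedding exists and is unique up to congruence [N].

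**Theorem** (Miao–Shi–Tam [MST, Theorem 4.1]). *Suppose that Σ bounds a compact spacelike hypersurface Ω. Then $\mathfrak m_{\rm LY}(\Sigma)\ge0$, with equality if and only if Σ lies in a hyperplane.*

As in [MST], Ω is smooth and spacelike up to its boundary. It may be immersed and may have any topology.

The paper [MST] contains three independent results, and we take this one as its main theorem. The Appendix also shortens the proof of its derivative formula for the Brown–York mass. We have nothing to add to its variational characterization of static metrics.

### Known proofs

The proof in [MST] rests on two substantial theorems.

- It solves the Plateau problem for maximal hypersurfaces, adapting Bartnik–Simon [BS] to immersed domains.
- It then applies the Shi–Tam theorem [ST], including the equality case. That theorem requires an asymptotically flat quasi-spherical extension, decay estimates, the identification of the ADM mass, and a positive mass theorem with rigidity for metrics with a corner.

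One can also start from the Liu–Yau theorem [LY], or from Chow's recent version with a sharper equality statement [C]. These replace the maximal surface equation by Jang's equation and still attach an asymptotically flat end. Hijazi, Montiel and Raulot [HMR1] avoid the end, but obtain only the weaker inequality $\int|\vec H|\le\int H_0^2/|\vec H|$.

A compact argument for the Brown–York mass was proposed in [Mo]. However, Mondal and Yau [MY], who treat a restricted class of data, record the general problem of a compact proof as open.

### What is new

Let D be the Dirac operator of Σ. For a smooth function h > 0, let λ(h) be the least λ ≥ 0 for which
$$2D\varphi=\lambda h\varphi$$
has a nonzero solution. We prove two statements.

**Proposition A.** *Under the hypotheses of the Theorem, $\lambda(|\vec H|)\ge1$. If equality holds, then Σ lies in a hyperplane.*

**Proposition B.** *On a closed convex surface in ℝ³ with K > 0 and mean curvature H₀, every smooth h > 0 satisfies $\lambda(h)\int h\le\int H_0$.*

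**Proof of the Theorem.** The two propositions give
$$8\pi\,\mathfrak m_{\rm LY}(\Sigma)\ \ge\ \big(\lambda(|\vec H|)-1\big)\int_\Sigma|\vec H|\ \ge\ 0,$$
and the last inequality is strict unless Σ lies in a hyperplane.

Conversely, let Σ lie in a hyperplane Π. If Π contained a causal direction, projection along it would immerse the closed surface Σ in ℝ², which is impossible. So Π is Euclidean. By Hadamard's theorem Σ is convex in Π, and hence $|\vec H|=H_0$. ∎

The novelty lies in the proofs of the two propositions.

- **Proposition A** is essentially known from [HMR1], where the filling is first deformed by a nonlinear equation. We work on Ω as given. The eigenvalue λ(h) and the boundary value method come from [HM, HMR2]. The new step removes the normal connection of Σ by an integrating factor, whose weight cancels on adding the conjugate spinor. The hyperplane comes out of the same identity.
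- **Proposition B** was proved for constant h by Raulot [R], using a positive mass theorem. We use a slight variant of the flow of Bartnik [Ba] and Shi–Tam [ST], but only for a finite time. An explicit test spinor and one completed square replace the gluing, the asymptotics and the positive mass theorem. No equality case is needed.

### Standard facts used

We use the Lichnerowicz formula, the spectral theorem, Hodge theory on S², and two textbook facts about PDE. They are stated below as (F), the Fredholm alternative for a linear boundary problem, and (P), the continuation criterion for a scalar parabolic equation. All analysis takes place on compact sets.

## 2. Conventions

On a Riemannian spin 3-manifold, let S be the rank two spinor bundle and $\bar\nabla$ its connection. Vectors act on S as Pauli matrices do: they are Hermitian, and vw + wv = 2⟨v,w⟩.

There is a parallel antilinear isometry φ ↦ φᶜ that anticommutes with the action of every vector. On ℂ² it is $(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$.

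Let Σ be a 2-sphere in this manifold, with unit normal ν and shape operator $A=\bar\nabla\nu$. For v tangent to Σ and an orthonormal tangent frame e₁, e₂, put
$$\gamma(v)=v\nu,\qquad \gamma_a=\gamma(e_a),\qquad \nabla_v=\bar\nabla_v-\tfrac12\gamma(Av),\qquad D=\gamma_1\nabla_1+\gamma_2\nabla_2. \tag{1}$$
These are the intrinsic Clifford multiplication, spin connection and Dirac operator of Σ (see [Bä]). The sphere has only one spin structure, so λ(h) depends only on h and the metric of Σ.

The endomorphism γ(v) is skew-Hermitian, and γ(v)² = −|v|². The Lichnerowicz formula reads
$$D^2=\nabla^*\nabla+K/2. \tag{2}$$

Write φ = φ₊ + φ₋, where νφ± = ±φ±. The operator D, the action of a tangent vector, and conjugation each exchange the two summands. Conjugation commutes with D.

The operator (2/h)D is elliptic and self-adjoint in L²(h dA). Its spectrum is symmetric because Dν = −νD. Hence
$$\lambda(h)^2=\min_{\varphi\ne0}\frac{\int 4|D\varphi|^2/h}{\int h|\varphi|^2}. \tag{3}$$

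## 3. Proof of Proposition A

We may assume that Ω is connected. Its projection to ℝ³ is a local diffeomorphism, so Ω is parallelizable, hence spin. Its boundary Σ is orientable with K > 0, hence a sphere.

Let n be the future unit normal of Ω, and let p(v) = ∂ᵥn. Let ν be the outward normal of Σ in Ω. Along Σ put
$$k=\operatorname{tr}A,\qquad P=\operatorname{tr}_\Sigma p,\qquad \theta_\pm=k\pm P,\qquad h=|\vec H|,$$
and let α be the part of p(ν) tangent to Σ. Then $\vec H=-k\nu+Pn$, so h² = θ₊θ₋ and |k| > |P|.

### Step 1. Both θ₊ and θ₋ are positive

Consider a point where the spatial coordinate x₁ is maximal on Ω (compare [MST, Lemma 4.2]). It is not an interior point, because the spacelike vector ∂/∂x₁ cannot be normal to Ω.

At this boundary point, ∂/∂x₁ = aν + bn with a ≥ 0 and a² − b² = 1. Also 0 ≥ Δ_Σ x₁ = −ak − bP. Since a > |b| and |k| > |P|, this forces k > 0 there. As Σ is connected, k > |P| everywhere.

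### Step 2. Witten's identity

Put
$$\nabla^p_v=\bar\nabla_v+\tfrac12p(v),\qquad \mathcal D^p=\sum_{i=1}^3e_i\nabla^p_i .$$
The Gauss and Codazzi equations of Ω say that the connection ∇ᵖ is flat. Witten's identity [W] takes the form
$$\int_\Omega\Big(|\nabla^p\Psi|^2-|\mathcal D^p\Psi|^2\Big)=\int_\Sigma\Big(\operatorname{Re}\langle(2D+\alpha)\Psi_+,\Psi_-\rangle-\tfrac12\theta_+|\Psi_+|^2-\tfrac12\theta_-|\Psi_-|^2\Big). \tag{4}$$

To check it, apply the divergence theorem to
$$V=-\sum_{i\ne j}\operatorname{Re}\langle\Psi,e_ie_j\nabla^p_j\Psi\rangle\, e_i .$$
In computing div V we may differentiate both spinors with ∇ᵖ in place of $\bar\nabla$. Indeed, for each j the sum $\sum_{i\ne j}\big(p(e_i)e_ie_j+e_ie_jp(e_i)\big)$ vanishes by the symmetry of p. The second derivatives then cancel by flatness, leaving $\operatorname{div}V=|\nabla^p\Psi|^2-|\mathcal D^p\Psi|^2$. On Σ, (1) gives
$$\langle V,\nu\rangle=\operatorname{Re}\Big\langle\Psi,\sum_a\gamma_a\nabla^p_a\Psi\Big\rangle,\qquad \sum_a\gamma_a\nabla^p_a=D+\tfrac12(\alpha-k-P\nu).$$
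This proves (4). The identity also holds with −p in place of p, which changes the sign of α and exchanges θ₊ and θ₋.

We use the following standard fact [BB, §§7–8].

**(F)** *For a Dirac-type operator $L=\sum e_i\bar\nabla_i+(\text{order zero})$ on Ω, the local boundary conditions Ψ₊ = 0 and Ψ₋ = 0 are elliptic and adjoint to each other. In particular, if the problem $L^*\Phi=0$, Φ₋ = 0 has no nonzero smooth solution, then LΨ = 0 has a smooth solution with any prescribed smooth Ψ₊.*

The formal adjoint of $\mathcal D^p$ is $-\mathcal D^{-p}$. Suppose that $\mathcal D^{-p}\Phi=0$ and Φ₋ = 0. Then (4) for −p and Step 1 show that $\nabla^{-p}\Phi=0$ and Φ vanishes on Σ. So Φ = 0, and (F) applies to $\mathcal D^p$.

### Step 3. An integrating factor

Let J be the quarter turn of TΣ for which (Jv)χ = √−1 vχ whenever νχ = χ. Since Σ is a sphere, Hodge theory gives real functions f₁, f₂ with
$$-\alpha/2=\nabla f_1+J\nabla f_2 .$$
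Put w = exp(f₁ + √−1 f₂). If νχ = χ, then D(wχ) = w(Dχ − αχ/2), that is,
$$(2D+\alpha)(w\chi)=2wD\chi. \tag{5}$$

### Step 4. The inequality

Let 2Dφ = λhφ with λ = λ(h) and φ ≠ 0. Then 2Dφ₊ = λhφ₋. Solve $\mathcal D^p\Psi=0$ with Ψ₊ = wφ₊.

Insert (5) in (4) and complete the square, using h² = θ₊θ₋. This gives
$$2\int_\Omega|\nabla^p\Psi|^2+\int_\Sigma\theta_-\Big|\Psi_--\frac{\lambda h}{\theta_-}w\varphi_-\Big|^2=\int_\Sigma\theta_+|w|^2\big(\lambda^2|\varphi_-|^2-|\varphi_+|^2\big). \tag{6}$$

Do the same with the eigenspinor φᶜ, and call the solution Ψ′. Conjugation exchanges |φ₊| and |φ₋|, so the right sides of the two identities (6) add up to
$$(\lambda^2-1)\int_\Sigma\theta_+|w|^2|\varphi|^2 .$$
The left sides are nonnegative. Hence λ ≥ 1.

### Step 5. Equality

If λ = 1, both left sides vanish. In particular ∇ᵖΨ = 0. Define
$$Z=\sum_i\langle e_i\Psi,\Psi\rangle e_i,\qquad T_\Psi=|\Psi|^2n+Z .$$
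The equation ∇ᵖΨ = 0 gives $\partial_v|\Psi|^2=-\langle p(v),Z\rangle$ and $\bar\nabla_vZ=-|\Psi|^2p(v)$. Since $\partial_vZ=\bar\nabla_vZ+\langle p(v),Z\rangle n$, the vector $T_\Psi\in\mathbb R^{3,1}$ is constant. The same holds for $T_{\Psi'}$.

On Σ we have Ψ₊ = wφ₊ and Ψ₋ = (h/θ₋)wφ₋, and similarly for Ψ′. For v tangent to Σ it follows that
$$\langle T_\Psi+T_{\Psi'},v\rangle=\frac h{\theta_-}|w|^2\big(\langle v\varphi,\varphi\rangle+\langle v\varphi^c,\varphi^c\rangle\big)=0,$$
because conjugation anticommutes with v.

The constant vector $T_\Psi+T_{\Psi'}$ is nonzero, since its n-component on Σ is at least |w|²|φ|². It is normal to the connected surface Σ, so Σ lies in a hyperplane. ∎

## 4. Proof of Proposition B

Let X: Σ → ℝ³ be a closed convex surface with outward normal N and principal curvatures κ₁, κ₂ > 0. In this section write H = κ₁ + κ₂. Spinors are now ℂ²-valued functions. Pointwise computations are made in a principal frame.

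When h is not too small, an explicit test spinor suffices.

**Lemma.** *If h > 0 satisfies h ≥ |κ₁ − κ₂| and ∫h > ∫H, then λ(h) < 1.*

*Proof.* Let c = ∫H / ∫h, so that 0 < c < 1, and solve 2Δf = H − ch. For a constant unit spinor ψ, put
$$\varphi=\psi+\gamma(\nabla f)\psi .$$
By (1), $\nabla_a\psi=-\frac12\kappa_a\gamma_a\psi$. Therefore
$$2D\varphi=(H-2\Delta f)\psi-\sum_a\kappa_a\gamma_a\gamma(\nabla f)\gamma_a\psi=ch\,\psi+(\kappa_1-\kappa_2)\big((e_1f)\gamma_1-(e_2f)\gamma_2\big)\psi .$$
Thus, at every point,
$$4|D\varphi|^2=c^2h^2+(\kappa_1-\kappa_2)^2|\nabla f|^2<h^2\big(1+|\nabla f|^2\big)=h^2|\varphi|^2 .$$
Now apply (3). ∎

Suppose that Proposition B fails for some h. Since λ(th) = λ(h)/t for constants t > 0, we may rescale h so that
$$\lambda(h)>1\qquad\text{and}\qquad\int h>\int H. \tag{7}$$
We move the surface outward, keeping both inequalities, until the Lemma applies.

### Step 1. The flow

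The parallel surfaces $X_r=X+rN$, r ≥ 0, all have the same normal N. So they all have the same spin connection $\nabla=d+\frac12N\,dN$. Expressed through the data of $X_s$, the data of $X_{s+\tau}$ are
$$dA_{s+\tau}=(1+\tau\kappa_1)(1+\tau\kappa_2)\,dA,\qquad \kappa_a(s+\tau)=\frac{\kappa_a}{1+\tau\kappa_a},\qquad D_{s+\tau}=\sum_a\frac{\gamma_a\nabla_a}{1+\tau\kappa_a}. \tag{8}$$
In particular ∂ᵣ(H dA) = 2K dA.

With H, K and Δ taken on $X_r$, consider
$$H\,\partial_ru=u^2\Delta u+2Ku(1-u),\qquad u|_{r=0}=H/h. \tag{9}$$
We use the usual continuation criterion, a consequence of the Krylov–Safonov and Schauder estimates [L].

**(P)** *On a closed manifold with a smooth family of metrics, consider $\partial_ru=a(x,r,u)\Delta u+b(x,r,u)$, where a > 0 and b are smooth for u > 0. Smooth positive initial data give a smooth solution, which continues as long as u stays in a compact subset of (0,∞).*

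Choose constants 0 < c₋ ≤ 1 ≤ c₊ that bound the initial data. They are a subsolution and a supersolution of (9). So the solution exists on every interval [0,R] and satisfies c₋ ≤ u ≤ c₊.

Put $h_r=H/u$ on $X_r$. Equation (9) says exactly that
$$\partial_r(h_r\,dA)=(2K-\Delta u)\,dA. \tag{10}$$
Hence $\int(h_r-H)\,dA$ is independent of r. By (7) it is positive.

### Step 2. The eigenvalue must reach 1

Let λ(r) denote $\lambda(h_r)$ on $X_r$. By (8), |κ₁ − κ₂|/H tends to 0 uniformly as r grows, whereas $h_r/H\ge1/c_+$. So the Lemma gives λ(R) < 1 for some finite R.

The function λ(r) is continuous. This follows from (3), since (8) and (2) give
$$\|(D_r-D_s)\varphi\|_{L^2}\le C|r-s|\,\|\nabla\varphi\|_{L^2}\le C|r-s|\,\|D_s\varphi\|_{L^2}.$$

As λ(0) > 1, there is a first s > 0 with λ(s) = 1. Fix φ ≠ 0 with $2D_s\varphi=h_s\varphi$, and set
$$E(r)=\int\Big(\frac{4|D_r\varphi|^2}{h_r}-h_r|\varphi|^2\Big)dA_r .$$
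Then E(s) = 0, and E(r) > 0 for r < s by (3). Hence E′(s) ≤ 0.

### Step 3. The eigenvalue cannot reach 1

We show that E′(s) > 0. All quantities are now taken at r = s. Put
$$\rho=|\varphi|^2,\qquad \xi_1=\gamma_1\nabla_1\varphi,\qquad \xi_2=\gamma_2\nabla_2\varphi,$$
so that ξ₁ + ξ₂ = hφ/2.

By (8), $\partial_r(D_r\varphi\,dA_r)=(\kappa_2\xi_1+\kappa_1\xi_2)\,dA$. Together with (10), this gives
$$\tfrac12E'(s)=\int\Big(2\operatorname{Re}\langle\kappa_2\xi_1+\kappa_1\xi_2,\varphi\rangle-(2K-\Delta u)\rho\Big)dA. \tag{11}$$

Since γ(∇h) is skew-Hermitian, Re⟨D²φ,φ⟩ = h²ρ/4 = |ξ₁ + ξ₂|². Also |∇φ|² = |ξ₁|² + |ξ₂|². So (2) yields
$$\Delta\rho=K\rho-4\operatorname{Re}\langle\xi_1,\xi_2\rangle. \tag{12}$$

Because uh = κ₁ + κ₂, we may define
$$\zeta=2u\xi_1-\kappa_1\varphi=-(2u\xi_2-\kappa_2\varphi).$$
Take the inner product of these two expressions and use (12):
$$|\zeta|^2=2u\operatorname{Re}\langle\kappa_2\xi_1+\kappa_1\xi_2,\varphi\rangle-K\rho-u^2(K\rho-\Delta\rho).$$
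Substitute this in (11). The terms ρΔu − uΔρ integrate to zero, leaving
$$\tfrac12E'(s)=\int\frac{|\zeta|^2+K(u-1)^2\rho}{u}\,dA .$$

Suppose this integral vanishes. Then ζ = 0, so $\nabla_a\varphi=-\frac{\kappa_a}{2u}\gamma_a\varphi$, and ρ is a positive constant. It follows that u ≡ 1, contradicting $\int(h_s-H)\,dA>0$.

Thus E′(s) > 0, which contradicts Step 2. This proves Proposition B and completes the proof of the Theorem. ∎

**Remark.** Let Ω be any compact, connected, orientable 3-dimensional initial data set satisfying the dominant energy condition. Suppose its boundary is connected, with K > 0 and k > |P|. The left side of Witten's identity (4) then gains a nonnegative term, for either sign of p. Steps 2–4 of Section 3 still give $\lambda(|\vec H|)\ge1$.

With Proposition B, this proves the Liu–Yau inequality for such data, and for p = 0 the Shi–Tam inequality, without an asymptotically flat end.

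## Appendix. The derivative of the Brown–York mass

This appendix is independent of the rest of the paper. Let spheres Σₜ with K > 0 move smoothly with normal speed η in a Riemannian 3-manifold of scalar curvature R. Let A, H be their second fundamental form and mean curvature, and let A₀, H₀ be those of their convex embeddings in ℝ³. Theorem 3.1 of [MST] states that
$$\frac d{dt}\int_{\Sigma_t}(H_0-H)=\frac12\int_{\Sigma_t}\eta\,\big(|A_0-A|^2-(H_0-H)^2+R\big). \tag{13}$$

The proof there constructs a differentiable family of embeddings, which requires reworking Nirenberg's estimates with uniform constants. Differentiability of the embeddings is not needed. Nirenberg's original openness theorem [N, p. 353] is enough:

*If X is a convex isometric embedding of a smooth metric σ with K > 0, then every metric σ′ close to σ in $C^{2,\beta}$ (0 < β < 1) has an isometric embedding X′ with $\|X'-X\|_{C^{2,\beta}}\le C\|\sigma'-\sigma\|_{C^{2,\beta}}$.*

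*Proof of (13).* Work at t = 0, and let σₜ be the induced metrics. They have embeddings X + Yₜ with Yₜ = O(t) in C². Hence
$$\sigma_t-\sigma_0=2\operatorname{sym}(dX\cdot dY_t)+O(t^2).$$
Total mean curvature is a smooth functional of a C² immersion, with first variation Y ↦ ∫2K⟨N,Y⟩. The tensor B = H₀σ₀ − A₀ is divergence free by the Codazzi equation, and $B^{ab}\nabla_a\nabla_bX=-2KN$. Integrating by parts,
$$\int_{\Sigma_t}H_0-\int_{\Sigma_0}H_0=\int 2K\langle N,Y_t\rangle+O(t^2)=\frac12\int\langle B,\sigma_t-\sigma_0\rangle+O(t^2).$$
Since ∂ₜσ = 2ηA, the derivative of ∫H₀ exists and equals ∫η(H₀H − ⟨A₀,A⟩).

The usual variation formula and the two Gauss equations give
$$\frac d{dt}\int H=\int\eta\big(H^2-|A|^2-\operatorname{Ric}(\nu,\nu)\big)=\frac12\int\eta\big(H^2-|A|^2+H_0^2-|A_0|^2-R\big).$$
Subtracting proves (13). ∎
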